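# Thermally coupled liquid films: Exact stability boundaries and transverse instability of traveling waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two liquid films that coat the floor and the ceiling of a heated gap can undergo a long-wavelength oscillatory instability. Vécsei, Dietzel and Hardt derived this by linearizing in the deformations and in the thickness mismatch. Here the stability boundaries are given for arbitrary layers, and nonlinear plane waves and traveling squares are constructed near the oscillatory threshold. It is proved that every plane wave of small amplitude $A$ and small wavenumber $K$ is unstable, provided that one explicit coupling coefficient is nonzero. For almost all parameters, the largest growth rate is of order $A^2$ when $K^2\ll A\lesssim K$. At a distance $\mu\sim A^2\sim K^2$ from threshold, the waves are therefore unstable at a rate of order $\mu$, whereas the primary instability has a rate of order $\mu^2$. The results on waves hold for a general class of two conserved fields, including the nonreciprocal Cahn-Hilliard model.

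## I. Introduction

Close to the onset of an instability, self-organizing systems usually form simple patterns, such as rolls or plane waves. The growth of these patterns and their secondary instabilities typically take place on one common slow time scale [1]. Whether this picture applies when two self-organizing systems are coupled has to be examined separately, because the coupling can create new types of instability.

A transparent example was introduced by Vécsei, Dietzel and Hardt [2]. A film prone to the Bénard-Marangoni instability exchanges heat through a gas layer with a film prone to the Rayleigh-Taylor instability. For two films of the same liquid, they calculated the growth rates to first order in the thickness mismatch and found an oscillatory instability, which they confirmed numerically. Related configurations were considered in Refs. [3,4].

This type of onset is now called the conserved-Hopf instability. It has mainly been studied in the nonreciprocal Cahn-Hilliard model [5–8], whose linear instabilities were classified in Ref. [7]. Greve and Thiele [9] derived a one-dimensional amplitude equation that describes stable traveling waves. Şengül [10] determined which wave is selected on a ring, for constant mobilities and in a neighborhood of the onset that shrinks as the ring grows. In two dimensions, Brauns and Marchetti [11] observed undulations of well-developed traveling bands in simulations. Resonances between long oscillatory waves have been studied by formal expansions [12,13]. The decay of one wave into two others is also a classical mechanism in conservative systems [14,15]. A stability analysis of small plane waves that includes transverse perturbations and quadratic nonlinearities, and that is uniform in the long-wave limit, appears to be missing.

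Such an analysis is the main subject of this article. First, the stability diagram of Ref. [2] is extended to arbitrary layers. Nonlinear waves are then constructed and shown to be unstable by two mechanisms that have no one-dimensional counterpart. All error terms are bounded uniformly in the amplitude and the wavenumber. The required estimates are proved in the appendix.

## II. Governing equations

### A. Triple-layer configuration

The long-wavelength model of Ref. [2] is adopted, together with its capillary, Bond and Marangoni numbers $\mathrm{Ca}_i$, $\mathrm{Bo}_i$ and $\mathrm{Ma}_i$. Film 1 rests on the hot lower plate, and film 2 hangs from the cold upper plate. In units of the mean thickness of film 1, film 2 has the mean thickness $\chi$ and the plates are a distance $D_0$ apart. The local thicknesses relative to their means are $H_i=1+u_i$. The conductivities relative to the gas are $\kappa_i>1$.

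The thermal resistance of the stack is $R_0R$, where

$$
\begin{gathered}
R_0=D_0-1-\chi+\frac1{\kappa_1}+\frac{\chi}{\kappa_2},\qquad R=1-\beta_1u_1-\beta_2u_2,\\
\beta_1=\frac{1-1/\kappa_1}{R_0},\qquad \beta_2=\frac{\chi(1-1/\kappa_2)}{R_0}.
\end{gathered}\tag{1}
$$

The surface temperatures are $1-H_1/(\kappa_1R_0R)$ and $\chi H_2/(\kappa_2R_0R)$. With the signs $\varsigma_1=1$ and $\varsigma_2=-1$, the film equations become

$$
\partial_\tau H_i+\nabla\cdot\Big\{b_iH_i^3\nabla\nabla^2H_i+\varsigma_i\Big[m_iH_i^2\nabla\frac{H_i}{R}-g_iH_i^3\nabla H_i\Big]\Big\}=0, \tag{2}
$$

where $\nabla$ acts on the lateral coordinates $(X,Y)$ and

$$
b_1=\frac1{3\mathrm{Ca}_1},\quad b_2=\frac{\chi^3}{3\mathrm{Ca}_2},\quad g_i=b_i\mathrm{Bo}_i,\quad m_1=\frac{\mathrm{Ma}_1}{2\kappa_1R_0},\quad m_2=\frac{\chi^2\mathrm{Ma}_2}{2\kappa_2R_0}.
$$

### B. General form

For $u=(u_1,u_2)$, Eq. (2) can be written as

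$$
\partial_\tau u=-\nabla\cdot\big[N(u)\nabla u+B(u)\nabla\nabla^2u\big], \tag{3}
$$

with $B=\mathrm{diag}(b_iH_i^3)$ and

$$
N_{ij}=\varsigma_iH_i^3\Big[\Big(\frac{m_i}{H_iR}-g_i\Big)\delta_{ij}+\frac{m_i\beta_j}{R^2}\Big]. \tag{4}
$$

Sections III B–D apply to any system of the form (3) in which $N$ and $B$ are real analytic near $u=0$, depend smoothly on the parameters, and $B(0)$ is diagonal and positive.

## III. Linear and nonlinear analysis of the evolution equations

### A. Linearized equations for arbitrary layers

Let $q$ be the wavenumber of a perturbation of the flat state, and let $Q=q^2$. The growth rates are the eigenvalues of $QM(Q)$, where

$$
M(Q)=N(0)-QB(0)=\begin{pmatrix}a_1-b_1Q& m_1\beta_2\\ -m_2\beta_1& a_2-b_2Q\end{pmatrix}
$$

and $a_i=\varsigma_i[m_i(1+\beta_i)-g_i]$. With $\mu=(a_1+a_2)/2$, $b=(b_1+b_2)/2$ and $P=(m_1m_2\beta_1\beta_2)^{1/2}$, one has

$$
\begin{gathered}
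\operatorname{tr}M=2(\mu-bQ),\qquad \det M=b_1b_2(Q-Q_+)(Q-Q_-),\\
Q_\pm=\frac12\Big(\frac{a_1}{b_1}+\frac{a_2}{b_2}\Big)\pm\Big[\frac14\Big(\frac{a_1}{b_1}-\frac{a_2}{b_2}\Big)^2-\frac{P^2}{b_1b_2}\Big]^{1/2}.
\end{gathered}\tag{5}
$$

Hence all modes with $q>0$ decay if and only if $\mu\le0$ and $Q_+$ is either nonreal or nonpositive. This criterion has the same structure as that of Ref. [7].

If both films consist of the same liquid, then $b_2=\chi^3b_1$, $g_2=\chi^3g_1$, $m_2=\chi^2m_1$ and $\beta_2=\chi\beta_1$. Let $\beta=\beta_1$, and let $G=g_1/m_1$, which is inversely proportional to the temperature difference. Then

$$
\begin{aligned}
\mu&=\tfrac12m_1(\chi^3-1)(G-G_H), & G_H&=\beta+\frac{1+\chi}{1+\chi+\chi^2},\\
Q_\pm&=\frac{m_1}{b_1}\Big[\frac{\chi-1}{2\chi}\pm\sqrt{(G-G_T-\beta)^2-\beta^2}\Big], & G_T&=\frac{1+\chi}{2\chi}.
\end{aligned}\tag{6}
$$

For $\chi>1$, stability requires $G\le G_H$ and $G_T<G<G_T+2\beta$. For $\chi<1$, it requires $G\ge G_H$ and $G_-\le G\le G_+$, where

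$$
G_\pm=G_T+\beta\pm\big[\beta^2+(1-\chi)^2/(4\chi^2)\big]^{1/2}.
$$

These bounds are ordered by the quantities

$$
\beta_T=\frac{1+\chi^3}{2\chi(1+\chi+\chi^2)},\qquad \beta_0=\frac{\chi^{1/2}}{1+\chi+\chi^2},
$$

because $G_H-G_T=\beta-\beta_T$, and $G_H>G_-$ is equivalent to $\beta>\beta_0$. The result is summarized in Table I.

**TABLE I.** Exact stability regions for two films of the same liquid. Every onset is of long-wave type, except the one at $q_c$.

| Case | Stable range | Onset on stronger heating | Onset on weaker heating |
|---|---|---|---|
| $\chi>1$, $\beta>\beta_T$ | $G_T<G\le G_H$ | stationary, at $q_c>0$ | oscillatory |
| $\chi>1$, $\beta\le\beta_T$ | none | – | – |
| $\chi<1$, $\beta>\beta_0$ | $G_H\le G\le G_+$ | oscillatory | stationary |
| $\chi<1$, $\beta<\beta_0$ | $G_-\le G\le G_+$ | stationary | stationary |

The control parameter of Ref. [2] is $r=(G-1-\beta)/(\chi\beta)$. For $\chi\to1$, the boundaries tend to the values $r=\pm1$ and $r_0=-1/(3\beta)$ found there. For every $\chi>1$, however, the onset at $G_T$ has the finite wavenumber

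$$
q_c^2=\mathrm{Bo}_1\,\frac{\chi-1}{\chi+1}. \tag{7}
$$

It is a conserved-Turing instability in the sense of Ref. [8]. The expansion in $\chi-1$ cannot detect it, since that expansion is singular at $|r|=1$.

### B. Nonlinear waves

In the following, the parameters move along a smooth curve, labeled by $\mu$, through an *oscillatory threshold*. This is a point at which

$$
\mu=0\quad\text{and}\quad\det M(Q)>0\ \text{ for all }Q\ge0. \tag{8}
$$

The oscillatory boundaries in Table I satisfy Eq. (8), as do identical layers with $|r|<1$. The letters $c$ and $C$ denote sufficiently small and sufficiently large positive constants. Like the constants in all $O$-terms, they depend only on the curve.

For small $Q$ and $\mu$, the eigenvalues of $M(Q)$ are

$$
\lambda(Q)=\mu-bQ+i\Omega(Q),\qquad \Omega>0,
$$

and $\bar\lambda(Q)$. Let $\varphi(Q)$ and $\psi(Q)$ be smooth right and left eigenvectors for $\lambda$. They are normalized by $\psi\cdot\varphi=1$, where the product involves no complex conjugation, and they satisfy $\psi\cdot\bar\varphi=0$. Let $N'[w]$ be the derivative of $N$ at $u=0$ in the direction $w$. Two coupling coefficients will be needed, both evaluated at $Q=\mu=0$:

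$$
\ell_1=\psi\cdot N'[\varphi]\varphi,\qquad \ell_2=\psi\cdot N'[\bar\varphi]\varphi. \tag{9}
$$

A traveling pattern $u=U(x,y)$, with $x=KX+K^2\nu\tau$ and $y=KY$, satisfies

$$
LU+\mathcal N(U)=0. \tag{10}
$$

On the Fourier mode $\mathbf k$, the linear part $L$ acts as

$$
L_{\mathbf k}=|\mathbf k|^2M(K^2|\mathbf k|^2)-i\nu k_x.
$$

With $\nabla$ now referring to $(x,y)$, the nonlinear part is

$$
\mathcal N(U)=-\nabla\cdot\big\{[N(U)-N(0)]\nabla U+K^2[B(U)-B(0)]\nabla\nabla^2U\big\}.
$$

At quadratic order, two different modes $we^{i\mathbf k\cdot\mathbf x}$ and $ve^{i\mathbf k'\cdot\mathbf x}$ force the mode $\mathbf k''=\mathbf k+\mathbf k'$ with the coefficient

$$
(\mathbf k''\!\cdot\mathbf k')N'[w]v+(\mathbf k''\!\cdot\mathbf k)N'[v]w+O\big(K^2|\mathbf k''|(|\mathbf k|^3+|\mathbf k'|^3)|v||w|\big). \tag{11}
$$

The eigenvalue of $L_{\mathbf k}$ that belongs to $\varphi$ is

$$
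d(\mathbf k)=|\mathbf k|^2\lambda(K^2|\mathbf k|^2)-i\nu k_x. \tag{12}
$$

For $\nu$ close to $\Omega(0)$, it is approximately $i\nu(|\mathbf k|^2-k_x)$. It is therefore small at $\mathbf k=(1,0)$ and at $\mathbf k=(\frac12,\pm\frac12)$.

Accordingly, solutions that are real, even in $y$ and of zero mean are sought on the lattice generated by $(\frac12,\pm\frac12)$:

$$
U=\Big[A\varphi(K^2)e^{ix}+2S\varphi(K^2/2)e^{ix/2}\cos\frac y2+\mathrm{c.c.}\Big]+W.
$$

The appendix shows that the remaining components $W$ are unique smooth functions of $(A,S,\mu,\nu)$. They are of order $\varepsilon^2$, where $\varepsilon=|A|+|S|$. Projecting Eq. (10) with $\psi$ and using Eq. (11) leaves

$$
\begin{aligned}
[\lambda(K^2)-i\nu]A+\ell_1S^2&=O\big(\varepsilon^2(\varepsilon+K^2+|\mu|)\big),\\
[\lambda(K^2/2)-i\nu]S+\ell_2A\bar S&=O\big(\varepsilon^2(\varepsilon+K^2+|\mu|)\big).
\end{aligned}\tag{13}
$$

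At leading order, these are the familiar steady equations of a resonant triad with growth and damping [15,16].

*Plane waves.* For $S=0$, uniqueness implies that $W$ is independent of $y$, so the second equation holds identically. A translation makes $A$ positive. The square of the first harmonic contains no first harmonic, so the first equation becomes $\lambda(K^2)-i\nu=O(A^2)$. The derivatives of the remainder with respect to $\mu$ and $\nu$ obey the same bound.

The map $(\mu,\nu)\mapsto\lambda(K^2)-i\nu$ is locally invertible, uniformly for small $K$. Thus, for every pair $0<A,K<c$, there is a locally unique plane wave, with

$$
\begin{gathered}
U=A[\varphi(K^2)e^{ix}+\mathrm{c.c.}]+O(A^2),\\
\mu=bK^2+O(A^2),\qquad \nu=\Omega(K^2)+O(A^2).
\end{gathered}\tag{14}
$$

No relation between $A$ and $K$ is assumed. The direction of the bifurcation will play no role.

*Traveling squares.* Let $\ell_2\neq0$ and fix $\xi>0$. Set $S=K^2\xi$, $A=K^2\Xi$ and $\lambda(0)-i\nu=K^2w$, so that the complex unknown $w$ replaces $\mu$ and $\nu$. With $\Lambda=-\lambda'(0)$ evaluated at threshold, Eq. (13) becomes

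$$
(w-\Lambda)\Xi+\ell_1\xi^2=O(K^2),\qquad w-\Lambda/2+\ell_2\Xi=O(K^2).
$$

At $K=0$ the solutions are

$$
w=\frac{3\Lambda}4\pm\Big(\frac{\Lambda^2}{16}+\ell_1\ell_2\xi^2\Big)^{1/2},\qquad \Xi=\frac{\Lambda/2-w}{\ell_2}. \tag{15}
$$

The Jacobian with respect to $(w,\Xi)$ is $\pm(2w-3\Lambda/2)$, which is nonzero unless the radicand vanishes. Apart from that case, Brouwer's fixed-point theorem gives an exact solution within $O(K^2)$ of Eq. (15) for all small $K$. These squares occur at $\mu=K^2\operatorname{Re}w+O(K^4)$. For $\operatorname{Re}w\ne0$, their amplitude is thus proportional to $|\mu|$ rather than to $|\mu|^{1/2}$.

### C. Decay into orthogonal waves

Perturbations of the plane wave (14) are proportional to $e^{\gamma\tau}$ in the comoving frame. They consist of modes $(k_x+n,p)$ with integer $n$ and satisfy

$$
(L+V-\zeta)v=0,\qquad \zeta=\gamma/K^2, \tag{16}
$$

where $V$ is the derivative of $\mathcal N$ at $U$.

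The first stability result is the following. *If $\ell_2\ne0$, every plane wave with $0<A,K<c$ has the positive eigenvalue*

$$
\gamma=\Big(\frac{|\ell_2|}{2}AK^2+\frac b4K^4\Big)\big[1+O(A+K^2)\big]. \tag{17}
$$

To prove this, take $k_x=\frac12$ and $p$ near $\frac12$. The resonant components are $\varphi$ at $\mathbf k=(\frac12,p)$ and $\bar\varphi$ at $\mathbf k'=(-\frac12,p)$. Choose $p$ so that $d=d(\mathbf k)$ is real, that is, $|\mathbf k|^2\Omega(K^2|\mathbf k|^2)=\nu/2$. Equation (14) then gives

$$
p^2=\tfrac14+O(A^2+K^2),\qquad d=\tfrac14bK^2+O(A^2+K^4).
$$

By Eq. (11), the wave couples $\mathbf k'$ to $\mathbf k$ with the coefficient

$$
A\,\psi\cdot\big\{(p^2-\tfrac14)N'[\varphi]\bar\varphi+\tfrac12N'[\bar\varphi]\varphi\big\}+O\big(A(A+K^2)\big).
$$

The first term in braces can be absorbed into the remainder, because $\mathbf k$ and $\mathbf k'$ are nearly orthogonal.

Eliminating all other components changes the matrix elements by $O(A^2)$, as shown in the appendix. Moreover, $L+V$ depends on $p$ only through $p^2$, so it is a differential operator in $x$ with real coefficients. For real $\zeta$, the reduced problem therefore has the exact form

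$$
\begin{pmatrix}D-\zeta&E\\ \bar E&\bar D-\zeta\end{pmatrix},\qquad D=d+O(A^2),\quad E=\tfrac12\ell_2A+O\big(A(A+K^2)\big).
$$

Its determinant $|D-\zeta|^2-|E|^2$ is real and continuous in $\zeta$. It has opposite signs at the two points $\zeta=d+\frac12|\ell_2|A\pm CA(A+K^2)$. The root between them yields Eq. (17).

The second term in Eq. (17) is the growth that the longer oblique waves would also have on the flat state. The first term is the resonant decay, and it dominates for $A\gg K^2$. In a general nonconservative triad, the product of the two coupling coefficients can have any phase. Here, orthogonality and reflection symmetry force it to be $|\ell_2|^2A^2/4$ at leading order, so that no sign condition arises.

The instability persists in the nonlinear equation. In a periodic box of size $4\pi/K\times2\pi/(pK)$, the wave is an equilibrium in the comoving frame. The linearization is sectorial in $L^2$, with domain $H^4$ and compact resolvent, and the nonlinearity is smooth from $H^4$ to $L^2$. Under these conditions, an eigenvalue with positive real part implies the existence of a different solution that converges to the equilibrium as $\tau\to-\infty$ [17, Theorem 9.1.3]. This solution conserves both volumes. It is not a translate of the wave, since translates are equilibria. The wave is thus orbitally unstable.

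### D. Short transverse waves

A faster instability is governed by

$$
\ell_*=\big|\operatorname{Re}(\ell_1\ell_2)^{1/2}\big|.
$$

Let $\gamma_{\max}$ be the supremum of $\operatorname{Re}\gamma$ over all $k_x$ and $p$. The second stability result reads as follows. *If $\ell_*>0$, $A<c$ and $K^2\le cA$, then*

$$
\frac{\ell_*^2A^2}{4(b+CA^2/K^2)}\Big(1-\frac{CK^2}{A}\Big)\le\gamma_{\max}\le CA^2. \tag{18}
$$

In particular, $\gamma_{\max}$ is of order $A^2$ for $K^2\ll A\lesssim K$. The upper bound is proved in the appendix.

For the lower bound, take $k_x=0$, $p\ge1$ and $Ap^2\le c$. The resonant components are now $\varphi$ at $\mathbf k_0=(0,p)$ and $\varphi$ at $\mathbf k_1=(1,p)$. With $d_n=d(\mathbf k_n)$, Eqs. (12) and (14) give

$$
d_1-d_0=O(A^2+K^2p^2),\qquad \operatorname{Re}d_0=-bK^2p^4+O\big((A^2+K^2)p^2\big).
$$

According to Eq. (11), the coupling from $\mathbf k_0$ to $\mathbf k_1$ is $A(p^2+1)\ell_1$, and the reverse coupling is $Ap^2\ell_2$. Both carry errors $O(A^2p^2+AK^2p^4)$. The elimination of the other components adds $O(A^2p^4)$. For $|\zeta-d_0|\le c$, the reduced matrix is therefore analytic in $\zeta$ and equal to

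$$
\begin{pmatrix}d_0-\zeta&Ap^2\ell_2\\ A(p^2+1)\ell_1&d_0-\zeta\end{pmatrix}+O(\mathcal E),\qquad \mathcal E=A^2p^4+K^2p^2.
$$

Let $\Delta=Ap(p^2+1)^{1/2}(\ell_1\ell_2)^{1/2}$, with the root chosen so that $\operatorname{Re}\Delta>0$. The ratio $\mathcal E/|\Delta|=O(Ap^2+K^2/A)$ is small. For $|\zeta-d_0|\le2|\Delta|$, the determinant is

$$
(\zeta-d_0)^2-\Delta^2+O(\mathcal E|\Delta|).
$$

Rouché's theorem on the circle $|\zeta-d_0-\Delta|=C\mathcal E$ gives an eigenvalue inside this circle. In terms of the transverse wavenumber $q=Kp$, its growth rate is

$$
\operatorname{Re}\gamma=\ell_*Aq\sqrt{q^2+K^2}-bq^4+O\Big(\frac{A^2q^4}{K^2}+K^2q^2\Big). \tag{19}
$$

Now choose

$$
q^2=\frac{\ell_*A}{2(b+CA^2/K^2)}.
$$

For large $C$ this satisfies $Ap^2\le c$, and $p\ge1$ follows from the smallness of $A$ and $K^2/A$. Substitution into Eq. (19) gives the lower bound in Eq. (18).

The physical origin of this instability is that the wave modulates the local growth coefficient of short ripples by an amount of order $A$. The resonance locks the ripples to the phase of the wave, so that the modulation does not average out. The gain $Aq^2$ is then limited by the capillary damping $bq^4$.

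Table II compares the rates in the standard scaling $A\sim K\sim\mu^{1/2}$. By Eq. (14), any small wave at the fastest growing wavenumber, $K^2=\mu/(2b)$, has $A\ge c\mu^{1/2}$. For $\ell_*>0$, it is therefore unstable at a rate of at least $c\mu$, which is comparable to its own frequency. Both secondary instabilities are faster than the time scale $\mu^{-2}$ of the one-dimensional amplitude equation [9].

**TABLE II.** Orders of magnitude for $A\sim K\sim\mu^{1/2}$.

| Instability | Wavenumber | Growth rate |
|---|---|---|
| Primary instability of the flat state | $\mu^{1/2}$ | $\mu^2$ |
| Decay into orthogonal waves ($\ell_2\neq0$) | $\mu^{1/2}$ | $\mu^{3/2}$ |
| Short transverse waves ($\ell_*>0$) | $\mu^{1/4}$ | $\mu$ |

### E. Coupling coefficients

It remains to verify the conditions $\ell_2\ne0$ and $\ell_*>0$ for the films. At threshold, write $a_1=-a_2=-P\cos\Phi$ with $0<\Phi<\pi$, and set

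$$
z=e^{i\Phi},\qquad t=\Big(\frac{m_1\beta_1}{m_2\beta_2}\Big)^{1/2},\qquad \eta_i=\frac1{\beta_i}.
$$

Then $\Omega(0)=P\sin\Phi$ and

$$
\varphi=(t\eta_1,\;z\eta_2),\qquad \psi=\frac{(\beta_1,\;-tz\beta_2)}{t(1-z^2)}.
$$

With $\boldsymbol\beta=(\beta_1,\beta_2)$, differentiation of Eq. (4) gives

$$
(N'[w]v)_i=3w_i(N(0)v)_i+\varsigma_im_i\big[(\boldsymbol\beta\cdot w-w_i)v_i+2(\boldsymbol\beta\cdot w)(\boldsymbol\beta\cdot v)\big].
$$

Since $\boldsymbol\beta\cdot\varphi=t+z$, one obtains $\ell_j=PF_j/[t(1-z^2)]$, where

$$
\begin{aligned}
F_1={}&\tfrac32t(z-\bar z)(t\eta_1-z^3\eta_2)+(t+z)(t^2\eta_1+z^2\eta_2)\\&-t^3\eta_1^2-z^3\eta_2^2+2(t+z)^3,\\
F_2={}&\tfrac32t(z-\bar z)(t\eta_1-z\eta_2)+(t+\bar z)(t^2\eta_1+z^2\eta_2)\\&-t^3\eta_1^2-z\eta_2^2+2(t+z)^2(t+\bar z).
\end{aligned}\tag{20}
$$

*Condition for the decay.* For any two liquids, $\ell_2\neq0$ whenever

$$
2(\eta_1+\eta_2)>\max(\eta_1^2,\eta_2^2). \tag{21}
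$$

This includes all configurations with $\beta_1,\beta_2\ge\frac12$. To prove it, write $zF_2=c_0+c_1z+c_2z^2+c_3z^3$, with

$$
\begin{aligned}
c_0&=\tfrac12t^2(4-\eta_1), & c_1&=t\big[4+\tfrac32\eta_2+t^2(2+\eta_1-\eta_1^2)\big],\\
c_3&=\tfrac12t(4-\eta_2), & c_2&=t^2(4+\tfrac32\eta_1)+2+\eta_2-\eta_2^2.
\end{aligned}
$$

Equation (21) implies $\eta_i<4$, so $c_0$ and $c_3$ are positive. If this real cubic vanished at $e^{i\Phi}$, it would equal $(z^2-2z\cos\Phi+1)(c_3z+c_0)$. That would require both $c_2<c_0+2c_3$ and $c_1<c_3+2c_0$. However,

$$
c_2-c_0-2c_3=2t^2(1+\eta_1)-t(4-\eta_2)+2+\eta_2-\eta_2^2
$$

is increasing for $t\ge1$, and at $t=1$ it equals $2(\eta_1+\eta_2)-\eta_2^2>0$. For $t\le1$, the same argument applies to $(c_1-c_3-2c_0)/t^3$, which is the same expression with $t\to1/t$ and $\eta_1\leftrightarrow\eta_2$. Either case gives a contradiction.

*Condition for the short waves.* At $z=i$ and $\eta_1=\eta_2=0$, Eq. (20) gives

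$$
\operatorname{Im}(\ell_1\ell_2)=4P^2(t^4-1)/t,
$$

which is nonzero for $t\ne1$. By analyticity, $\operatorname{Im}(\ell_1\ell_2)$ is nonzero for almost all $(\Phi,t,\eta_1,\eta_2)$. At all such points $\ell_*>0$, and hence also $\ell_2\neq0$.

For a single liquid, the threshold $G=G_H$ corresponds to $t=\chi^{-3/2}$, $\eta_2=\eta_1/\chi$ and $\cos\Phi=-\beta_0\eta_1$. As $\eta_1\to0$, this curve tends to the point just considered. Consequently, for every $\chi\neq1$, both instabilities are present except possibly at isolated values of $\beta$.

*Identical layers.* For $t=1$, $\eta_i=\eta$ and $\cos\Phi=r$, Eq. (20) factorizes:

$$
\begin{gathered}
\ell_2=\frac{P(4-\eta)(1+\eta+r)}{1-z},\qquad \ell_1\ell_2=-\frac{P^2(4-\eta)(1+\eta+r)J}{2(1-r)},\\
J=\eta^2(1-2r)+\eta(3+5r-6r^2)+4(1+r).
\end{gathered}\tag{22}
$$

The decay is thus present unless $\beta=\frac14$, and $\ell_*>0$ exactly when $(4-\eta)J<0$. The silicone oil and the geometry of Ref. [2] give $\eta\approx1.8$. In that system, Eq. (17) applies near identical layers throughout $|r|<1$, and Eq. (18) applies for $r<-0.82$ approximately.

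*Nonreciprocal Cahn-Hilliard model.* In the form used in Ref. [10], with mean densities $n_i$, this model has $(N'[w]v)_i=-6n_iw_iv_i$. Hence $\ell_2=-6\sum_in_i\psi_i|\varphi_i|^2$. The ratio $\psi_1/\psi_2=-\bar\varphi_2/\bar\varphi_1$ is not real, because $\Omega\neq0$. Equation (17) therefore holds at every oscillatory threshold of that model, unless both mean densities are zero.

## IV. Conclusion

The stability diagram of two thermally coupled films has been obtained for arbitrary layers. It contains a stationary onset at finite wavenumber that is absent from the expansion of Ref. [2]. Near the oscillatory threshold, the full film equations possess plane waves, as well as traveling squares whose amplitude is linear in the distance from threshold.

Apart from the explicit exceptional set $\ell_2=0$, none of the small plane waves is stable in a laterally extended system. For almost all parameters, their largest growth rate in the standard scaling is of order $\mu$, compared with $\mu^2$ for the primary instability. One-dimensional theories of the conserved-Hopf onset therefore generically fail to describe plane waves in two dimensions.

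These statements concern the long-wavelength equations and amplitudes below a constant that is independent of the wavelength. Larger waves, standing waves and the stability of the squares have not been treated. The state that develops from the transverse instabilities also remains to be determined.

## Appendix: Estimates for the nonresonant modes

**Norms.** With $\langle k\rangle=\max(1,|\mathbf k|)$, define

$$
\|v\|_+=\sum_{\mathbf k}\langle k\rangle(1+K^2\langle k\rangle^2)|v_{\mathbf k}|,\qquad \|v\|_-=\sum_{\mathbf k}\frac{|v_{\mathbf k}|}{\langle k\rangle}.
$$

The sum of the moduli of the Fourier coefficients is submultiplicative. For $v$, $\nabla v$ and $K^2\nabla\nabla^2v$, this sum is at most $\|v\|_+$. Furthermore, $\|\nabla\cdot F\|_-\le\sum|F_{\mathbf k}|$.

Expanding $N$ and $B$ in power series thus shows that $\mathcal N$ is analytic from a fixed ball in the first norm to the second norm. It satisfies $\|\mathcal N(U)\|_-\le C\|U\|_+^2$, and all bounds are independent of $K$. For the wave (14) and any $(k_x,p)$, the same expansion gives $\|Vv\|_-\le CA\|v\|_+$. Up to an operator of norm $CA^2$, $V$ is given by Eq. (11) applied to the first harmonic. That part shifts $k_x$ by $\pm1$ and has no diagonal elements.

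Let $\Pi$ be the projection onto the resonant components. The inverse of $L-\zeta$ on the remaining components is bounded by $\varrho$, from $\|\cdot\|_-$ to $\|\cdot\|_+$, if on these components

$$
|(L_{\mathbf k}-\zeta)^{-1}|\le\frac{\varrho}{\langle k\rangle^2(1+K^2\langle k\rangle^2)}. \tag{A1}
$$

Fix a small $Q_0>0$ and write $Q=K^2|\mathbf k|^2$. The remaining small constants are chosen after $Q_0$.

**Modes with $Q\ge Q_0$.** For small $\mu$, Eq. (8) shows that the matrices $M(Q)/(1+Q)$, with $Q_0\le Q\le\infty$, form a compact family with negative trace and positive determinant. Hence

$$
|(M(Q)-w)^{-1}|\le C/(1+Q)\quad\text{for }\operatorname{Re}w\ge-c.
$$

With $w=(\zeta+i\nu k_x)/|\mathbf k|^2$, this gives Eq. (A1) with $\varrho=C$. The condition on $w$ holds in all cases below. In case (iii), it follows from the smallness of $K^2p^2$.

**Modes with $Q\le Q_0$.** Here $L_{\mathbf k}$ has uniformly bounded eigenprojections. The imaginary parts of its eigenvalues are

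$$
\pm\nu(|\mathbf k|^2\mp k_x)+|\mathbf k|^2\,O\big(Q_0+|\nu-\Omega(0)|\big).
$$

Three sets of wavevectors occur.

(i) In Sec. III B, $\zeta=0$ and $\mathbf k=\frac12(j_1+j_2,\,j_1-j_2)\ne0$ with integers $j_1,j_2$. Then

$$
|\mathbf k|^2\mp k_x=\tfrac12[j_1(j_1\mp1)+j_2(j_2\mp1)].
$$

This vanishes only for the retained components and is otherwise at least $c|\mathbf k|^2$. Thus $\varrho=C$. The mode $\mathbf k=0$ is not forced, since $\mathcal N$ is a divergence.

(ii) In Sec. III C, $\zeta$ is small and $\mathbf k=(n+\frac12,p)$. The two values of $|\mathbf k|^2\mp k_x$ are $n^2+p^2-\frac14$ and $(n+1)^2+p^2-\frac14$. Except for the retained components, they are at least $c|\mathbf k|^2$. Again $\varrho=C$.

(iii) In Sec. III D, $|\zeta-d_0|\le c$ and $\mathbf k=(n,p)$ with $p\ge1$. The assumptions made there give $K^2p^2=(K^2/A)(Ap^2)\le c$. Integrating the derivative of $Q\lambda(Q)$ between $K^2p^2$ and $K^2(p^2+n^2)$ yields

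$$
d_n-d_0=i\nu(n^2-n)+n^2\,O(Q_0+A^2+K^2).
$$

Its modulus is at least $cn^2$ for $n\ne0,1$. The eigenvalue belonging to $\bar\varphi$ differs from $d_0$ by at least $c|\mathbf k|^2$, since $n^2+n+2p^2\ge\frac12|\mathbf k|^2$. Thus $\varrho=Cp^2$.

**Elimination.** In case (i), the equation

$$
W=-L^{-1}(1-\Pi)\mathcal N(\Pi U+W)
$$

is a contraction on a small ball, uniformly in $K$. Its solution satisfies $\|W\|_+\le C\varepsilon^2$. The derivatives of $L$ with respect to $\mu$ and $\nu$ are uniformly bounded between the two norms, so the derivatives of $W$ obey the same estimate. The resulting $U$ is of class $C^3$ and is smooth by elliptic regularity.

In cases (ii) and (iii), $\varrho A$ is small. A Neumann series therefore determines $(1-\Pi)v$ from Eq. (16), analytically in $\zeta$, with

$$
\|(1-\Pi)v\|_+\le C\varrho A\|\Pi v\|_+.
$$

Its contribution to the resonant equations has norm at most $C\varrho A^2\|\Pi v\|_+$. This changes the matrix elements by $O(\varrho A^2\langle k\rangle^2)$, which is $O(A^2)$ in case (ii) and $O(A^2p^4)$ in case (iii).

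**Upper bound on the growth rate.** Let $k_x$ and $p$ be arbitrary, and suppose that

$$
\Gamma=\operatorname{Re}\zeta\ge C_1(A^2/K^2+K^2).
$$

For large $C_1$, Eq. (14) implies $\Gamma\ge\mu^2/(bK^2)$. For $Q\le Q_0$, the eigenvalues of $L_{\mathbf k}$ then have the real part

$$
\mu|\mathbf k|^2-bK^2|\mathbf k|^4\le\tfrac12\Gamma-\tfrac12bK^2|\mathbf k|^4.
$$

It follows that $|(L_{\mathbf k}-\zeta)^{-1}|\le C/(\Gamma+K^2|\mathbf k|^4)$. Together with the estimate for $Q\ge Q_0$, this gives Eq. (A1) on all components, with

$$
\varrho=C\Big(1+\frac1\Gamma+\frac1{K\sqrt\Gamma}\Big).
$$

Since $\Gamma\ge2C_1A$, one has $\varrho A\le C(A+C_1^{-1}+C_1^{-1/2})$. For large $C_1$ and small $A$, the operator $L+V-\zeta$ is therefore invertible by a Neumann series. Hence $\gamma_{\max}\le C_1(A^2+K^4)$, which gives the upper bound in Eq. (18).
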